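\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hdim}{\dim_{\mathtt{h}}}
\newcommand{\vcdim}{\dim_{\textup{VC}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\reg}{\operatorname{reg}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introA}{Theorems \ref{thm:resolution} \& \ref{thm:count}}
\newtheorem*{introB}{Theorem \ref{thm:length}}
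\newtheorem*{introC}{Corollary \ref{cor:betti}}
\newtheorem*{introD}{Theorem \ref{thm:lower}}

\title{Small free resolutions of intersection-closed function classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Eur, Yang and Zhang resolved the ideal of an intersection-closed function class by the order complex of its poset. On $n$ points this resolution can have length $n$ and exponential size, even in VC dimension one. For a class of VC dimension $d$, we reduce it to an explicit cellular resolution with $n^{O(d)}$ cells. We prove that the minimal resolution has length $O(d\log\log(4n/d))$ and total rank at most $n^{d+o(1)}$, where the exponent $d$ is optimal. We also construct classes of VC dimension two and arbitrarily large homological dimension, so the length bound must depend on $n$. Applications include constraint satisfaction problems, classes that are not intersection-closed, and edge ideals of bipartite graphs.
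\end{abstract}

\maketitle

\section{Introduction}

Write $[n]:=\{0,\dots,n-1\}$. By a \emph{function class} we mean a nonempty set $\C\subseteq[2]^{[n]}$ of Boolean functions on $[n]$. Such a class has a statistical measure of complexity and a homological one, and this paper concerns the following question:
\begin{center}
\it how large can the free resolution of a class be, if the class is easy to learn?
\end{center}

\begin{defn}
The class $\C$ \emph{shatters} $U\subseteq[n]$ if its members restrict to all $2^{|U|}$ functions on $U$. The largest size of a shattered set is the \emph{VC dimension} $\vcdim\C$.
\end{defn}

Fix a field $\Bbbk$. Yang \cite{Yan17} attached to $\C$ the squarefree monomial ideal
\[
I^\star_\C:=\Big\langle \prod_{i\in[n]}x_{(i,1-f(i))}\ \Big|\ f\in\C\Big\rangle\subseteq \Bbbk[x_{(i,b)}\mid i\in[n],\,b\in[2]],
\]
called its projective dimension the \emph{homological dimension} $\hdim\C$, and proved that $\vcdim\C\le\hdim\C$. In general there is no useful reverse inequality: the $n\geq 2$ delta functions have VC dimension $1$ and homological dimension $n-1$.

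Chen, Eur, Yang and Zhang \cite{CEYZ} studied the classes $\C(\P)$ of indicator functions of the members of an intersection-closed poset $\P\subseteq2^{[n]}$. For $A\le B$ in $\P$, put $m(A,B):=\prod_{i\in B}x_{(i,0)}\prod_{i\notin A}x_{(i,1)}$. Let $\Delta_\P$ be the order complex of $\P$, and for $A<B$ let $\overline\Delta_{[A,B]}$ be the order complex of the open interval $(A,B)$.

\begin{thm}\label{thm:CEYZ}\cite[Theorems 4.3 and 4.4]{CEYZ}
Let $\P$ be intersection-closed, and label each chain $C_0<\dots<C_k$ by $m(C_0,C_k)$. Then $\Delta_\P$ supports a cellular free resolution of $I^\star_{\C(\P)}$, so $\hdim\C(\P)\le\rank(\P)$. For $k\ge1$, the $k$-th Betti numbers are concentrated in the degrees $m(A,B)$ with $A<B$, and
\[
\beta_{k,m(A,B)}(I^\star_{\C(\P)})=\dim_\Bbbk\widetilde H_{k-2}(\overline\Delta_{[A,B]};\Bbbk).
\]
\end{thm}

Neither the size nor the length of this resolution reflects the VC dimension. If $\P$ is a maximal chain of $2^{[n]}$, then $\vcdim\C(\P)=1$, while $\Delta_\P$ has dimension $n$ and $2^{n+1}-1$ cells. We show that the VC dimension controls both the size and the length of the minimal resolution, with no further hypothesis on $\P$.

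In the next three statements, $\P\subseteq2^{[n]}$ is intersection-closed and $\vcdim\C(\P)\le d$, where $1\le d\le n$. We write $\binom n{\le d}:=\sum_{j\le d}\binom nj$, and $\log$ has base $2$. Given a total order on $[n]$, call a chain $C_0<\dots<C_k$ \emph{descending} if each $C_i$ with $i\ge1$ is the smallest member of $\P$ containing $C_{i-1}$ and the first point of $C_i\setminus C_0$.

\begin{introA}
For every total order on $[n]$, the ideal $I^\star_{\C(\P)}$ has a cellular free resolution whose cells are the descending chains. For a uniformly random order, the expected number of cells is at most $\binom n{\le d}\binom n{\le 2d-1}$, and the expected number of $k$-cells is at most $(d^2(1+\ln n))^k\binom n{\le d}$.
\end{introA}

Our main result replaces the rank bound by one that is within a doubly logarithmic factor of Yang's lower bound.

\begin{introB}
There is an absolute constant $c$ such that $\hdim\C(\P)\le c\,d\log\log(4n/d)$.
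\end{introB}

The Sauer--Shelah lemma says that $I^\star_{\C(\P)}$ has at most $\binom n{\le d}$ generators. Combining the results above, we find that the same exponent governs all of its syzygies.

\begin{introC}
For fixed $d$, the sum of all Betti numbers of $I^\star_{\C(\P)}$ is at most $n^{d+o(1)}$. The exponent $d$ is optimal.
\end{introC}

One would like to remove $n$ from Theorem \ref{thm:length} altogether. This is impossible for every $d\ge2$. Below, $\log^*x$ is the number of times that $\log$ must be applied to $x$ to reach a value at most $1$.

\begin{introD}
For all $2\le d\le h$ there is an intersection-closed class of VC dimension $d$ and homological dimension $h$. For all $2\le d\le n$ there is one on $[n]$ with VC dimension at most $d$ and homological dimension at least $\lfloor d/2\rfloor\log^*(2n/d)$.
\end{introD}

Thus Theorem \ref{thm:length} has the right dependence on $d$. We have not determined the exact dependence on $n/d$, which lies between $\log^*$ and $\log\log$.

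The closest earlier results known to us are the following. Herzog, Hibi and Zheng \cite{HHZ} resolved the same ideals, for semilattices presented on their join-irreducible elements, using one generator for each element and each set of its lower covers. This resolution can have exponential size in VC dimension two. Meshulam \cite{Mes08} proved that a lattice whose proper part has homology in degree $k-2$ has at least $2^k$ elements. With Theorem \ref{thm:CEYZ}, this gives $\hdim\C(\P)\le d\log(en/d)$ and a quasi-polynomial bound on the Betti numbers. The VC dimension of an intersection-closed class is closely tied to the comatching number of Pohoata, Yang and Zhang \cite{PYZ}, who showed that the Leray number can exceed the comatching number; see also \cite{CHJL}.

Parallel questions have been studied for flag complexes without induced $4$-cycles. There the regularity is at most logarithmic \cite{DHS}, is at most doubly logarithmic in the Cohen--Macaulay case \cite{CKV}, and is unbounded \cite{JS03,CKV}. A slightly superpolynomial bound on the topological Betti numbers is proved in \cite{ANT}.

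In \S\ref{sec:app} we obtain minimal cellular resolutions for matroids, and bounds for polyhedral complexes, CSP classes, arbitrary function classes and bipartite edge ideals.

\section{Closures and comatchings}\label{sec:closures}

All sets are finite and all homology has coefficients in $\Bbbk$. Let $\P$ be a nonempty intersection-closed poset, with least element $\hat0$. If $S$ is contained in some member of $\P$, its \emph{closure} $\overline S$ is the smallest such member. We write $W\vee S:=\overline{W\cup S}$ and $W\vee x:=W\vee\{x\}$. Every closure below is taken inside a given member of $\P$, so it exists.

\begin{defn}
Let $W\le B$ in $\P$ and $S\subseteq B$. A point $x\in S$ is \emph{essential} in $S$ over $W$ if $x\notin W\vee(S\setminus\{x\})$.
\end{defn}

The next two lemmas are standard; compare \cite{CHJL}.

\begin{lem}\label{lem:basis}
Suppose that $\vcdim\C(\P)\le d$, and let $W\le B$ in $\P$ and $S\subseteq B$.
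\begin{enumerate}
\item At most $d$ points are essential in $S$ over $W$.
\item There is $S_0\subseteq S$ with $|S_0|\le d$ and $W\vee S_0=W\vee S$.
\end{enumerate}
In particular, $|\P|\le\binom n{\le d}$ if $\P\subseteq2^{[n]}$.
\end{lem}

\begin{proof}
Let $E$ be the set of essential points. For $E'\subseteq E$, the member $W\vee(S\setminus E')$ of $\P$ meets $E$ exactly in $E\setminus E'$. So $E$ is shattered, which proves (1). For (2), take a minimal $S_0$ with $W\vee S_0=W\vee S$. All of its points are essential in $S_0$ over $W$.
\end{proof}

\begin{defn}
Let $\F$ be a family of subsets of $V$. A \emph{comatching} of size $r$ consists of points $x_1,\dots,x_r\in V$ and members $F_1,\dots,F_r\in\F$ such that $x_i\in F_j$ exactly when $i\ne j$. The largest such $r$ is the \emph{comatching number} of $\F$. We write $\F^\cap$ for the poset of all intersections of members of $\F$, including the empty intersection $V$. We write $K(\F)$ for the simplicial complex of all sets contained in a member of $\F$.
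\end{defn}

\begin{lem}\label{lem:comatching}
The comatching numbers of $\F$ and of $\F^\cap$ both equal $\vcdim\C(\F^\cap)$.
\end{lem}

\begin{proof}
The points of a comatching in $\F^\cap$ are shattered by the intersections of its sets. Conversely, let $U$ be shattered by $\F^\cap$. For each $x\in U$, some intersection of members of $\F$ contains $U\setminus\{x\}$ and misses $x$, so one of those members does too. This gives a comatching of size $|U|$ in $\F\subseteq\F^\cap$.
\end{proof}

The \emph{transpose} of $\F$ is the family $\F^\top$ of the sets $\{F\in\F\mid v\in F\}$, for $v\in V$, on the ground set $\F$. It has the same comatching number as $\F$. By Dowker's theorem \cite{Dow52}, the complexes $K(\F)$ and $K(\F^\top)$ have the same reduced homology in all degrees $\ge0$.

\begin{lem}\label{lem:interval}
For $A<B$ in $\P$, let $\F_{A,B}:=\{Z\setminus A\mid Z\in\P,\ A\le Z<B\}$, a family of subsets of $B\setminus A$. Its comatching number is at most $\vcdim\C(\P)$, and
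\[
\beta_{k,m(A,B)}(I^\star_{\C(\P)})=\dim_\Bbbk\widetilde H_{k-2}(K(\F_{A,B}))\qquad\text{for }k\ge1.
\]
\end{lem}

\begin{proof}
The points of a comatching are all essential over $A$, so the first assertion follows from Lemma \ref{lem:basis}(1). The map $S\mapsto A\vee S$ sends the nonempty faces of $K(\F_{A,B})$ to the open interval $(A,B)$. The preimage of $(A,Z]$ is the poset of nonempty subsets of $Z\setminus A$, which is contractible. By Quillen's fiber lemma \cite[Theorem 10.5]{Bjo95}, $K(\F_{A,B})\simeq\overline\Delta_{[A,B]}$; if $B$ covers $A$, both complexes are $\{\emptyset\}$. Now apply Theorem \ref{thm:CEYZ}.
\end{proof}

We next introduce the counting device behind all of our upper bounds.

\begin{defn}
Let $W\le B$ in $\P$. For $x\in B\setminus W$, put
\[
\Co(W,B,x):=\{Z\in\P\mid W\le Z<B,\ Z\vee x=B\}.
\]
For an integer $m$, an \emph{$m$-trace} of $(W,B)$ is a set of the form $S\setminus W$, where $|S|\le m$ and $\overline S=B$. Let $\Psi_m(W,B)$ be the number of $m$-traces of $(W,B)$.
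\end{defn}

Part (2) below is a variant of the sampling lemma used in randomized linear programming \cite{Cla95,GW01}.

\begin{lem}\label{lem:sampling}
Let $\P\subseteq2^{[n]}$ satisfy $\vcdim\C(\P)\le d$, and let $d\le m\le2d-1$.
\begin{enumerate}
\item If $W\le W'\le B$, then $1\le\Psi_m(W',B)\le\Psi_m(W,B)$. Also $\sum_{B\ge W}\Psi_m(W,B)\le\binom n{\le m}$.
\item If $W<B$ and $x$ is uniformly distributed in $B\setminus W$, then
\[
\EE_x\sum_{Z\in\Co(W,B,x)}\Psi_m(W,Z)\le\frac d{m+1-d}\,\Psi_m(W,B).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Traces exist by Lemma \ref{lem:basis}(2). The map $T\mapsto T\setminus W'$ sends the traces of $(W,B)$ onto those of $(W',B)$. A trace $T$ of $(W,B)$ has at most $m$ points and determines $B=W\vee T$.

(2) Put $a:=|B\setminus W|$ and $\theta:=d/(m+1-d)\ge1$. The left side, multiplied by $a$, counts the pairs $(x,J)$ such that $J$ is a trace of $(W,Z)$ for some $Z\in\Co(W,B,x)$. Here $Z=W\vee J$ is determined by $J$, and $x\notin Z$. The pairs for which $J\cup\{x\}$ is a trace of $(W,B)$ number at most $\sum_T|T|$, where $T$ runs over the traces of $(W,B)$.

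Consider any other pair, and write $J=S\setminus W$ with $|S|\le m$ and $\overline S=Z$. The set $S\cup\{x\}$ has closure $B$. Hence $|S|=m$, since otherwise $J\cup\{x\}$ would be a trace of $(W,B)$. By Lemma \ref{lem:basis}(2), there are at least $m+1-d$ points $y$ whose removal from $S\cup\{x\}$ leaves the closure unchanged. None of them is $x$. None lies in $W$, again because $J\cup\{x\}$ is not a trace of $(W,B)$.

Each such $y$ therefore lies in $J$ and gives a trace $T:=(J\cup\{x\})\setminus\{y\}$ of $(W,B)$. The point $x$ is essential in $T$ over $W$, because $T\setminus\{x\}\subseteq Z$. The triple $(T,x,y)$ determines $(x,J)$. Given $T$, there are at most $d$ choices of $x$ and at most $a-|T|$ choices of $y$. So these pairs number at most $\theta\sum_T(a-|T|)$, and the total is at most $\theta a\,\Psi_m(W,B)$.
\end{proof}

\section{Descending chains}\label{sec:chains}

Fix an intersection-closed $\P\subseteq2^{[n]}$ and a total order on $[n]$. Minima of sets of points refer to this order.

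\begin{defn}
In a chain $C_0<\dots<C_k$ of $\P$, an index $i\ge1$ is \emph{tight} if $C_i=C_{i-1}\vee\min(C_i\setminus C_0)$, and \emph{loose} otherwise. The chain is \emph{descending} if it has no loose index.
\end{defn}

For a fixed bottom element $C_0$, this is essentially the selection rule of Lyubeznik's resolution \cite{Lyu88} and of the NBB sets of Blass and Sagan \cite{BS97}. We use the following form of discrete Morse theory \cite[Theorem 1.3]{BW02}. Suppose that a labelled simplicial complex supports a cellular resolution, and that an acyclic matching of its nonempty faces pairs only faces with equal labels. Then the ideal has a cellular resolution on a CW complex with one cell for each unmatched face, of the same dimension and label.

\begin{thm}\label{thm:resolution}
The ideal $I^\star_{\C(\P)}$ has a cellular free resolution whose $k$-cells are the descending chains $C_0<\dots<C_k$, labelled by $m(C_0,C_k)$.
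\end{thm}

\begin{proof}
We define a matching on the resolution of Theorem \ref{thm:CEYZ}. Given a chain that is not descending, let $i$ be its largest loose index and put $x:=\min(C_i\setminus C_0)$. Let $l\geq 1$ be the least index with $x\in C_l$, and put $D:=C_{l-1}\vee x$. Then $C_{l-1}<D\le C_l\le C_i$, and $D\ne C_i$ because $i$ is loose. Insert $D$ if it is absent from the chain, and delete it if it is present.

In the new chain, the predecessor of $C_i$ either contains $x$ or is $C_{l-1}$. In both cases $C_i$ is still in a loose position, and nothing above it has changed. The last member missing $x$ is still $C_{l-1}$, so the operation is an involution. It preserves both ends of the chain, hence the label. The unmatched chains are the descending ones.

Suppose there is a directed cycle, alternating between insertions made by the matching and other deletions. Deletions can only shrink the interval $[C_0,C_k]$, so all chains in the cycle have the same ends $A<B$. Choose a cycle with $|B|$ minimal, and now put $x:=\min(B\setminus A)$. Divide the chains from $A$ to $B$ into classes. For $Z\in\Co(A,B,x)$, let $\Gamma_Z$ consist of those with penultimate member $Z$. Let $\Gamma_*$ consist of the rest, namely those whose last index is loose.

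The matching preserves each class. Deleting an inner member preserves $\Gamma_*$, and it sends $\Gamma_Z$ into $\Gamma_*$ or into some $\Gamma_{Z'}$ with $Z'\le Z$. So the cycle stays in one class. This class is not $\Gamma_Z$, since removing $B$ would give a cycle with ends $A$ and $Z$.

In $\Gamma_*$, an insertion puts $C\vee x$ directly above the last member $C$ that misses $x$. The next deletion does not remove $C\vee x$. If it does not remove $C$ either, then the resulting chain is matched with a shorter one, and the cycle cannot continue. So every deletion in the cycle removes a member that misses $x$, while every insertion adds a member that contains $x$. This is impossible, and the matching is acyclic.
\end{proof}

\begin{thm}\label{thm:count}
Suppose that $\vcdim\C(\P)\le d$ with $d\ge1$, and choose the order on $[n]$ uniformly at random.
\begin{enumerate}
\item The expected number of descending chains is at most $\binom n{\le d}\binom n{\le2d-1}$. In particular, some order gives a resolution with at most $(n+1)^{3d-1}$ cells.
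\item The expected number of descending chains of length $k$ is at most $(d^2(1+\ln n))^k\binom n{\le d}$.
\end{enumerate}
\end{thm}

\begin{proof}
Whether a chain from $A$ to $B$ is descending depends only on the order on $B\setminus A$. Moreover, if we condition on the first point of a set, the remaining points are still uniformly ordered.

(1) Let $N(A,B)$ be the expected number of descending chains from $A$ to $B$. Then $N(A,A)=1$. For $A<B$, conditioning on $x=\min(B\setminus A)$ gives
\[
N(A,B)=\EE_x\sum_{Z\in\Co(A,B,x)}N(A,Z).
\]
By induction and Lemma \ref{lem:sampling} with $m=2d-1$, we get $N(A,B)\le\Psi_{2d-1}(A,B)$. Sum over $B$ using Lemma \ref{lem:sampling}(1), and then over the at most $\binom n{\le d}$ choices of $A$.

(2) Let $F_k(W,B)$ be the expected number of descending chains of length $k$ with $C_0\ge W$ and $C_k=B$. Then $F_0(W,B)=1$, and $F_k(B,B)=0$ for $k\ge1$. For $k\ge1$ and $W<B$, condition on $x=\min(B\setminus W)$. Either $x\in C_0$, or $x=\min(B\setminus C_0)$ and $C_{k-1}\in\Co(W,B,x)$. Hence
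\begin{equation}\label{eq:F}
F_k(W,B)=\EE_x\Big[F_k(W\vee x,B)+\sum_{Z\in\Co(W,B,x)}F_{k-1}(W,Z)\Big].
\end{equation}

List $B\setminus W$ in random order as $y_1,y_2,\dots$, and let $\rho(W,B)$ be the expected number of $t$ with $y_t\notin W\vee\{y_1,\dots,y_{t-1}\}$. Then $\rho(B,B)=0$, and $\rho(W,B)=1+\EE_x\,\rho(W\vee x,B)$ for $W<B$. Given the set $\{y_1,\dots,y_t\}$, the index $t$ is counted exactly when $y_t$ is essential in this set over $W$. This has probability at most $d/t$, so $\rho(W,B)\le d(1+\ln n)$.

Put $M:=d^2(1+\ln n)$. We prove $F_k(W,B)\le M^k\Psi_d(W,B)$ by induction on $k$, the case $k=0$ being clear. If it holds for $k-1$, then by Lemma \ref{lem:sampling}(2) the second term in \eqref{eq:F} has expectation at most $dM^{k-1}\Psi_d(W,B)$. Since $\Psi_d(W\vee x,B)\le\Psi_d(W,B)$, induction on $|B\setminus W|$ now gives
\[
F_k(W,B)\le dM^{k-1}\rho(W,B)\,\Psi_d(W,B)\le M^k\Psi_d(W,B).
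\]
Take $W=\hat0$ and sum over $B$.
\end{proof}

\section{Homological dimension and VC dimension}\label{sec:length}

\begin{defn}
For an integer $d\ge1$ and a real number $n\ge1$, let $L(d,n)$ be the largest $k$ such that $\widetilde H_{k-2}(K(\F))\ne0$ for some family $\F$ on at most $n$ points with comatching number at most $d$.
\end{defn}

The function $L$ is nondecreasing in both arguments. We have $1\le L(d,n)\le n$, the lower bound coming from $\F=\{\emptyset\}$.

To bound $L$, we give up $O(d)$ homological degrees in order to carry a homology class on a family with few \emph{members}. Transposing then gives a family on few \emph{points}, and the argument can be repeated. The following complexes record the intermediate stages.

\begin{defn}
Let $\P$ be intersection-closed, $\E\subseteq\P$, and $W\le U$ in $\P$. The sets $S\subseteq U$ that satisfy $W\vee S\ne U$ or lie in a member of $\E$ form a subcomplex $K$ of the simplex on $U$. Let $\T(\E,W,U)$ be the quotient of the augmented chain complex of the simplex by that of $K$, with each set $S$ placed in degree $|S|$. A \emph{state} is a tuple $(\E,W,U,j)$ with $H_j(\T(\E,W,U))\ne0$.
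\end{defn}

Thus $\T(\E,W,U)$ has as basis the sets $S\subseteq U$ that satisfy $W\vee S=U$ and lie in no member of $\E$. If $U\ne\emptyset$, then $H_j(\T(\E,W,U))\cong\widetilde H_{j-2}(K)$. The next lemma is a homological relative of the complementation formula of Bj\"orner and Walker \cite{BjW83}.

\begin{lem}\label{lem:exchange}
Let $(\E,W,U,j)$ be a state, let $x\in U\setminus W$, and put
\[
\Z_x:=\{Z\in\Co(W,U,x)\mid(\E,W,Z,j-1)\text{ is a state}\}.
\]
Then $(\E\cup\Z_x,\,W\vee x,\,U,\,j)$ is a state.
\end{lem}

\begin{proof}
Let $\T':=\T(\E\cup\Z_x,W\vee x,U)$. Its basis consists of the sets $S\subseteq U$ that lie in no member of $\E$ and satisfy one of two conditions:
\begin{enumerate}
\item $W\vee S=U$;
\item $W\vee S$ belongs to $\Co(W,U,x)$ and lies in no member of $\Z_x$.
\end{enumerate}
The sets of the second kind span a subcomplex $\mathcal N$, and $\T'/\mathcal N=\T(\E,W,U)$. Filter $\mathcal N$ by $|W\vee S|$. Each graded piece is a direct sum of complexes $\T(\E,W,Z)$ with $Z\in\Co(W,U,x)\setminus\Z_x$, and these have no homology in degree $j-1$. So $H_{j-1}(\mathcal N)=0$, and $H_j(\T')\to H_j(\T(\E,W,U))$ is surjective.
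\end{proof}

\begin{prop}\label{prop:compress}
For every real $\lambda\ge3$,
\[
L(d,\lambda d)\le6d+L\big(d,\,86\,d\sqrt\lambda\,\ln\lambda\big).
\]
\end{prop}

\begin{proof}
Let $k:=L(d,\lambda d)$ be attained by a family $\F$ on $V$. We may assume $k\ge2$, so that $V\ne\emptyset$ and $V\notin\F$. The poset $\P:=\F^\cap$ has VC dimension and comatching number at most $d$, by Lemma \ref{lem:comatching}. The sets $S$ with $\overline S\ne V$ are exactly the faces of $K(\F)$. Hence $(\emptyset,\hat0,V,k)$ is a state.

Write $\Psi:=\Psi_{2d-1}$. In a state $(\E,W,U,j)$, call $x\in U\setminus W$ \emph{good} if
\[
\sum_{Z\in\Co(W,U,x)}\Psi(W,Z)\le2\Psi(W,U).
\]
By Lemma \ref{lem:sampling}(2) and Markov's inequality, at least half of the points of $U\setminus W$ are good. Starting from $(\emptyset,\hat0,V,k)$, we make the following moves until $W=U$.
\begin{itemize}
\item \emph{Descent.} If some good $x$ has $|\Z_x|>2\sqrt\lambda$, then some $Z\in\Z_x$ has $\Psi(W,Z)\le\Psi(W,U)/\sqrt\lambda$. Choose such a $Z$ by a fixed rule, and pass to $(\E,W,Z,j-1)$.
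\item \emph{Exchange.} Otherwise choose any good $x$, and pass to $(\E\cup\Z_x,W\vee x,U,j)$. This is a state by Lemma \ref{lem:exchange}, and $\E$ gains at most $2\sqrt\lambda$ members.
\end{itemize}
Every move strictly shrinks $U\setminus W$, so the process ends.

\smallskip\noindent\emph{There are at most $6d$ descents.}
Initially
\[
\Psi(W,U)\le\binom{|V|}{\le2d}\le(e\lambda/2)^{2d}\le\lambda^{3d}.
\]
By Lemma \ref{lem:sampling}(1), this quantity never increases in an exchange and is always at least $1$. Each descent divides it by at least $\sqrt\lambda$.

\smallskip\noindent\emph{The number of exchanges can be kept below $43\,d\ln\lambda$.}
Consider a state with $X:=U\setminus W$ of size $a\ge1$. We claim that, for suitable choices of good points, the size of $U\setminus W$ falls to at most $0.95a$ using at most $2d$ exchanges. We prove this by a sample compression count, as in \cite{LW86}.

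Suppose the claim fails. Then, whatever the earlier choices, each of the next $2d$ exchanges offers at least $0.475a$ good points. This gives at least $(0.475a)^{2d}$ sequences $(x_1,\dots,x_{2d})\in X^{2d}$. For each of them, the set $W':=W\vee\{x_1,\dots,x_{2d}\}$ contains fewer than $a/20$ points of $X$, since more than $0.95a$ points of $X$ remain outside it. By Lemma \ref{lem:basis}(2), some $d$ entries of the sequence already generate $W'$ over $W$, and the other $d$ entries lie in $W'\cap X$. So there are at most
\[
\binom{2d}d\,a^d\,(a/20)^d\le0.2^d\,a^{2d}
\]
such sequences. As $0.475^2>0.2$, this is a contradiction.

After $\lceil20\ln\lambda\rceil$ applications of the claim we have $|U\setminus W|\le d$, and at most $d$ moves remain. The number of exchanges is therefore at most $2d(20\ln\lambda+1)+d\le43\,d\ln\lambda$.

\smallskip\noindent\emph{Transposing.}
We end in a state $(\E,U,U,j)$ with $j\ge k-6d$ and $|\E|\le86\,d\sqrt\lambda\ln\lambda$. If $j\le1$ we are done, since $L\ge1$. Otherwise $U\ne\emptyset$, and the family $\mathcal G:=\{E\cap U\mid E\in\E\}$ on $U$ satisfies $\widetilde H_{j-2}(K(\mathcal G))\ne0$. Its comatching number is at most $d$ because $\E\subseteq\P$. By Dowker's theorem, $\mathcal G^\top$ has the same two properties, and its ground set has at most $|\E|$ points. Hence $j\le L(d,86\,d\sqrt\lambda\ln\lambda)$.
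\end{proof}

\begin{thm}\label{thm:length}
There is an absolute constant $c$, independent of $\Bbbk$, such that
\[
L(d,n)\le c\,d\log\log(4n/d)\qquad\text{for all }1\le d\le n.
\]
In particular, if $\P\subseteq2^{[n]}$ is intersection-closed and $\vcdim\C(\P)\le d$, then
\[
\hdim\C(\P)\le c\,d\log\log(4n/d).
\]
\end{thm}

\begin{proof}
Choose $\lambda_0\ge3$ such that $86\sqrt\lambda\ln\lambda\le\lambda^{3/4}$ for all $\lambda\ge\lambda_0$. In this range, Proposition \ref{prop:compress} gives $L(d,\lambda d)\le6d+L(d,\lambda^{3/4}d)$. Starting from $\lambda=n/d$, we reach a value below $\lambda_0$ after $O(\log\log(4n/d))$ iterations, and there $L\le\lambda_0d$. This proves the first bound, since $\log\log(4n/d)\ge1$. Lemma \ref{lem:interval} gives $\hdim\C(\P)\le L(d,n)$.
\end{proof}

\begin{cor}\label{cor:betti}
Let $\P\subseteq2^{[n]}$ be intersection-closed with $\vcdim\C(\P)\le d$, where $1\le d\le n$. Then
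\[
\beta_k(I^\star_{\C(\P)})\le\big(d^2(1+\ln n)\big)^k\binom n{\le d}\qquad\text{for all }k.
\]
For fixed $d$ and $n\to\infty$,
\[
\sum_k\beta_k(I^\star_{\C(\P)})\le\binom n{\le d}\exp\big(O_d((\log\log n)^2)\big)=n^{d+o(1)},
\]
and the exponent $d$ is optimal.
\end{cor}

\begin{proof}
For every order on $[n]$, the Betti number $\beta_k$ is at most the number of $k$-cells in Theorem \ref{thm:resolution}. So it is at most their expected number, which is bounded in Theorem \ref{thm:count}(2). By Theorem \ref{thm:length}, only $k=O_d(\log\log n)$ contribute to the sum. For optimality, the poset of all sets of size at most $d$ has VC dimension $d$ and $\beta_0=\binom n{\le d}$.
\end{proof}

\section{Function classes of VC dimension two}\label{sec:lower}

If $\vcdim\C(\P)=1$, then every interval of $\P$ is a chain, by Lemma \ref{lem:basis}(1). So $\hdim\C(\P)=1$ by Theorem \ref{thm:CEYZ}. In VC dimension two there is no such bound. We use Danzer's power construction \cite{Dan84}, and the key observation is that it preserves VC dimension two. Similar iterations of cubical constructions give the flag complexes of large regularity in \cite{CKV}.

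\begin{defn}
Let $\P\subseteq2^X$ be intersection-closed with $\emptyset,X\in\P$, and put $X^+:=[2]^X$. For $A\in\P$ and $v\in X^+$, consider the subcube
\[
Q(A,v):=\{u\in X^+\mid u\text{ agrees with }v\text{ outside }A\}.
\]
Let $\P^+\subseteq2^{X^+}$ consist of the empty set and all of these subcubes.
\end{defn}

The intersection $Q(A,v)\cap Q(A',v')$ is empty or has the form $Q(A\cap A',u)$. So $\P^+$ is intersection-closed. It contains $\emptyset$, all singletons and $X^+$, and $\rank(\P^+)=\rank(\P)+1$. We write $\overline\Delta_\P$ for $\overline\Delta_{[\emptyset,X]}$.

\begin{lem}\label{lem:power}
Suppose that $h:=\rank(\P)\ge2$.
\begin{enumerate}
\item If $\vcdim\C(\P)=2$, then $\vcdim\C(\P^+)=2$.
\item If $\widetilde H_{h-2}(\overline\Delta_\P)\ne0$, then $\widetilde H_{h-1}(\overline\Delta_{\P^+})\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any two points of $X^+$ are shattered. Suppose that $u_1,u_2,u_3$ are shattered. For each $i$, choose a subcube $Q(A_i,v_i)$ that misses $u_i$ and contains the other two points. There is then a coordinate $x_i\notin A_i$ at which the other two points agree and $u_i$ differs from them. Let $\{i,j,l\}=\{1,2,3\}$. The subcube $Q(A_j,v_j)$ contains $u_i$ and $u_l$, which differ at $x_i$, so $x_i\in A_j$. Thus the $x_i$ and the $A_i$ form a comatching of size $3$ in $\P=\P^\cap$. This contradicts Lemma \ref{lem:comatching}.

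(2) Let $z$ be a nonzero reduced $(h-2)$-cycle of $\overline\Delta_\P$. For $v\in X^+$, let $z_v$ be its image under $A\mapsto Q(A,v)$, and let $\{v\}*z_v$ be obtained by placing $\{v\}$ at the bottom of each chain. With $|v|$ the number of ones in $v$, put
\[
z^+:=\sum_{v\in X^+}(-1)^{|v|}\,\{v\}*z_v,\qquad\text{so that}\qquad\partial z^+=\sum_{v\in X^+}(-1)^{|v|}z_v.
\]
Fix a chain occurring in $z$, and a point $x$ of its least member, which is nonempty. Changing $v$ at $x$ reverses the sign $(-1)^{|v|}$ and leaves the image of this chain unchanged. Hence $\partial z^+=0$. Also $z^+\ne0$, since different $v$ contribute chains with different least members. Finally, $z^+$ is not a boundary, because $\overline\Delta_{\P^+}$ has dimension $h-1$.
\end{proof}

\begin{eg}\label{eg:tower}
Let $\P_2:=2^{[2]}$ and $\P_{h+1}:=\P_h^+$. By Lemma \ref{lem:power} and Theorem \ref{thm:CEYZ},
\[
\vcdim\C(\P_h)=2\qquad\text{and}\qquad\hdim\C(\P_h)=\rank(\P_h)=h
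\]
over every field. The ground set of $\P_h$ has $t_{h-1}$ points, where $t_1=2$ and $t_{j+1}=2^{t_j}$. The poset $\P_3$ is the face lattice of a square. The poset $\P_4$ is the face poset of the $4\times4$ grid on a torus, with a top element added. A toroidal grid example of this kind appears in \cite{PYZ}.
\end{eg}

\begin{thm}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item For all $2\le d\le h$, some intersection-closed $\P$ has $\vcdim\C(\P)=d$ and $\hdim\C(\P)=\rank(\P)=h$.
\item For all $2\le d\le n$, some intersection-closed $\P\subseteq2^{[n]}$ has $\vcdim\C(\P)\le d$ and
\[
\hdim\C(\P)\ge\lfloor d/2\rfloor\log^*(2n/d).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For posets $\P$ and $\P'$ on disjoint ground sets, form the product $\{A\cup A'\mid A\in\P,\ A'\in\P'\}$. VC dimension and rank are additive under this operation. So is homological dimension: the ideal of the product is the product of two ideals in disjoint variables, and the tensor product of their minimal resolutions resolves it minimally.

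For (1), take the product of $\P_{h-d+2}$ with $d-2$ copies of $2^{[1]}$. For (2), let $h:=\max\{2,\log^*(2n/d)\}$, so that $t_{h-1}\le2n/d$. Take the product of $\lfloor d/2\rfloor$ copies of $\P_h$. It uses at most $n$ points, and unused points affect neither dimension.
\end{proof}

\begin{rem}
For fixed $d\ge2$, the largest homological dimension of an intersection-closed class on $[n]$ with VC dimension $d$ is therefore $\Omega(\log^*n)$ and $O(\log\log n)$. We do not know its order of growth. Theorem \ref{thm:length} would be optimal up to the constant if there were classes of VC dimension $2$ and homological dimension $h$ on $2^{2^{O(h)}}$ points.
\end{rem}

\section{Applications}\label{sec:app}

Throughout this section, $c$ is the constant of Theorem \ref{thm:length}.

\subsection{Matroids and polyhedral complexes}
The Betti numbers for these two families were computed in \cite[\S5]{CEYZ}. For matroids we obtain the minimal resolution itself.

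\begin{cor}
If $\P$ is the lattice of flats of a matroid, then the resolution of Theorem \ref{thm:resolution} is minimal for every order of the ground set.
\end{cor}

\begin{proof}
If $Z$ is a flat and $x\notin Z$, then $Z\vee x$ covers $Z$. So every descending chain from $A$ to $B$ has length $\rank([A,B])$. Cells with equal labels thus have equal dimensions, and no differential has a unit entry.
\end{proof}

The face poset of a polyhedral complex $X$ gives a class of homological dimension $\dim X+1$ \cite[Corollary 5.18]{CEYZ}. If $X$ has $n$ vertices, Theorem \ref{thm:length} shows that the VC dimension of this class is at least $(\dim X+1)/(c\log\log4n)$.

\subsection{Constraint satisfaction problems}
Let $\D$ be a set of Boolean functions. The class of \emph{$\D$-CSPs} consists of all conjunctions of members of $\D$, including the empty conjunction. The bound $\hdim\le|\D|$ is proved in \cite[\S6.2]{CEYZ}.

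\begin{cor}
If the class $\C$ of $\D$-CSPs has VC dimension $d\ge1$, then
\[
d\le\hdim\C\le c\,d\log\log(4|\D|/d).
\]
\end{cor}

\begin{proof}
Identify functions with sets, so that $\C=\C(\D^\cap)$. Lemma \ref{lem:comatching} gives $d\le|\D|$. For $A<B$ in $\D^\cap$, the complex $K(\F_{A,B})$ is generated by the sets $(D\cap B)\setminus A$ with $D\in\D$, $A\subseteq D$ and $B\not\subseteq D$. There are at most $|\D|$ of these. Transposing and applying Lemma \ref{lem:interval}, we get $\hdim\C\le L(d,|\D|)$.
\end{proof}

In particular, for any system of polynomially many constraints on $v$ Boolean variables, the two dimensions agree up to a factor $O(\log\log v)$.

\subsection{Arbitrary function classes}
For a class $\C$, let $\tau(\C)$ be the largest size of the domain of a partial function $f$ with the following property: changing $f$ at any one point of its domain gives a restriction of a member of $\C$. If one also requires $f$ to be such a restriction, one obtains the star number of \cite{HY15}. With $\tau$ in place of the VC dimension, our bounds need no hypothesis on the class.

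\begin{cor}
Let $\C\subseteq[2]^{[n]}$ be any function class, and put $d:=\max\{2,\tau(\C)\}$. Then $\hdim\C\le c\,d\log\log(8n/d)$. For fixed $d$, the sum of the Betti numbers of $I^\star_\C$ is at most $n^{d+o(1)}$.
\end{cor}

\begin{proof}
Let $\F$ be the family of graphs of members of $\C$, on the ground set $V:=[n]\times[2]$, and let $\P:=\F^\cap$. In a comatching of size at least $3$, any two points lie on a common graph. Its points therefore form the graph of a partial function with the property above. So $\vcdim\C(\P)\le d$ by Lemma \ref{lem:comatching}.

The ideal $I^\star_\C$ is the Alexander dual of the Stanley--Reisner ideal of $K(\F)$. By Hochster's formula \cite[Corollary 1.40]{MS05}, $\beta_k(I^\star_\C)$ is the sum, over all faces $A$ of $K(\F)$, of the dimension of $\widetilde H_{k-1}$ of the link of $A$. This link is a cone unless $A\in\P$, in which case it is $K(\F_{A,V})$. By Lemma \ref{lem:interval}, $\beta_k(I^\star_\C)\le\beta_{k+1}(I^\star_{\C(\P)})$. Apply Theorem \ref{thm:length} and Corollary \ref{cor:betti} on $2n$ points.
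\end{proof}

\subsection{Edge ideals of bipartite graphs}
Let $I(G)$ be the edge ideal of a graph $G$, in the polynomial ring $R$ on its vertices.

\begin{cor}
Let $G$ be bipartite with induced matching number $\nu\ge1$, and let $n$ be the size of either part. Then
\[
\reg(R/I(G))\le c\,\nu\log\log(4n/\nu).
\]
Moreover, bipartite graphs with $\nu=2$ have unbounded regularity.
\end{cor}

\begin{proof}
By Hochster's formula, the regularity is the largest $k$ such that the independence complex of some induced subgraph has $\widetilde H_{k-1}\ne0$. If the subgraph has nonempty parts $X$ and $Y$, this complex is homotopy equivalent to the suspension of $K(\F)$, where $\F=\{X\setminus N(y)\mid y\in Y\}$; see \cite{Bar13}. Comatchings of $\F$ correspond to induced matchings of the subgraph. So the regularity is at most $L(\nu,n)$.

For the second assertion, let $X$ be the ground set of $\P_h$, and join $x\in X$ to $A\in\P_h\setminus\{X\}$ when $x\notin A$. By Lemmas \ref{lem:comatching}, \ref{lem:interval} and \ref{lem:power}, this graph has $\nu=2$ and regularity at least $h$.
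\end{proof}

\end{document}
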